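# A short proof of flexibility for two-dimensional Euler flows with $L^p$ vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruè, Colombo and Kumar proved that, for some $p>1$, weak solutions of the Euler equations on $\mathbb T^2$ with vorticity in $C_tL^p_x$ approximately connect any two mean-zero states of finite energy. We give a short, self-contained proof. At each stage, the perturbation consists of rigid copies of a single short-lived vortex pair, placed by a greedy rule, plus a small corrector. The stress of the pair is given by an explicit formula, and no singular integral estimates are needed. The proof gives $p=1+\frac1{2000}$ and connects smooth states exactly.

## 1. Introduction

A *weak solution* of the Euler equations on $\mathbb T^2\times[0,1]$ is a divergence-free field $u\in C([0,1];L^2)$ such that

$$
\int_0^1\!\!\int_{\mathbb T^2}\big(u\cdot\partial_t\varphi+u\otimes u:\nabla\varphi\big)\,dx\,dt=\Big[\int_{\mathbb T^2}u\cdot\varphi\,dx\Big]_{t=0}^{t=1}
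\tag{1}
$$

for every smooth divergence-free $\varphi$. We prove the following.

**Theorem 1.** *Let $p=1+\frac1{2000}$, and let $v_0,v_1$ be smooth, divergence-free, mean-zero fields on $\mathbb T^2$. There is a weak solution $u\in C([0,1];L^2)$ with $\operatorname{curl}u\in C([0,1];L^p)$, $u(0)=v_0$ and $u(1)=v_1$.*

This contains the main theorem of Bruè, Colombo and Kumar [BCK, Theorem 1.1], which is part (a) below. Parts (b) and (c) give their Theorems 1.2 and 1.3.

**Corollary 2.** *The following hold in the class $u\in C_tL^2_x$, $\operatorname{curl}u\in C_tL^p_x$, with $p=1+\frac1{2000}$.*

*(a) For all divergence-free, mean-zero $u_{\rm start},u_{\rm end}\in L^2(\mathbb T^2)$ and all $\varepsilon>0$, there is a weak solution with $\|u(0)-u_{\rm start}\|_{L^2}\le\varepsilon$ and $\|u(1)-u_{\rm end}\|_{L^2}\le\varepsilon$.*

*(b) Every smooth, divergence-free, mean-zero initial datum admits infinitely many weak solutions that do not conserve energy.*

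*(c) There is a nonzero weak solution on $\mathbb T^2\times\mathbb R$ with compact support in time.*

*Proof.* For (a), let $v_0,v_1$ be mollifications of the data. For (b), let $v_1$ range over fields whose energy differs from that of $v_0$. For (c), join $0$ to some $v\ne0$, then join $v$ to $0$, and extend by zero. The boundary terms in (1) cancel at the junction. ∎

### Previous results

Convex integration for the Euler equations is due to De Lellis and Székelyhidi [DS1, DS2]. In two dimensions, Bruè and Colombo [BC] obtained nonunique solutions with vorticity in $L^{1,\infty}$. Buck and Modena [BM] obtained vorticity in Hardy spaces with exponent below $1$. Integrable vorticity was first reached in [BCK], with $p=1+\frac1{6500}$. A remark there suggests, without a full proof, that $1+\frac1{2000}$ is attainable.

Nguyen and Wang [NW] adapted the scheme of [BCK] to the three-dimensional Navier–Stokes equations. Li [Li] adapted it to signed vortex sheets in the plane, with vorticity in $L^1$ at positive times. Li replaces closed orbits by straight segments and keeps the endpoint values fixed. Both adaptations retain the variable-radius vortex and the auxiliary source of [BCK]. The recent preprints [Ch, Co, HQSZ] obtain nonuniqueness with $L^p$ vorticity by other methods, which is a different statement from flexibility. I know of no proof of Corollary 2(a) other than that of [BCK].

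### What is new

The contribution is a simpler proof. The exponent and the exact endpoints are by-products.

I keep the strategy of [BCK]. Only one concentrated dipole is present at each time, and it travels at a speed proportional to its amplitude. It cancels the error on time average, and a time corrector removes the oscillation. Such correctors also appear in [BV, CL]. The implementation is different:

| In [BCK] | Here |
|---|---|
| Lamb–Chaplygin dipole, truncated, smoothed and corrected to be divergence-free | Difference of two translates of one radial vortex |
| Bogovskii operator, symmetric antidivergence and Calderón–Zygmund estimates | Explicit formulas for the stress |
| Variable radius, a trajectory ODE, long closed orbits and an auxiliary block | Identical pulses, placed by a Hilbert space lemma |
| Mollification, inductive bounds on time derivatives and a system of parameter inequalities | Two inductive bounds, with all scales explicit powers of one integer |

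Beyond calculus, Hölder's inequality and Fourier series, the proof uses only the Sobolev embedding $H^1(\mathbb T^2)\subset L^m(\mathbb T^2)$ for $m<\infty$.

### The idea

Two opposite point vortices at distance $2r$ travel at a speed of order $1/r$. If their velocity is cut off at a distance $\ell\gg r$, they solve the Euler equations up to a stress. This stress has nonzero integral and is smooth at scale $\ell$, *however small $r$ is*.

For small $r$, the pair can be created, moved much farther than $\ell$, and removed in a very short time. We therefore have smooth stresses, with any position and orientation, that can be switched as fast as we like. A suitable rapid sequence of them cancels the old error on average.

## 2. The iteration

### Complex notation

By the scaling $u\mapsto Lu(x/L,t)$, we may take $\mathbb T^2=\mathbb C/(\mathbb Z+i\mathbb Z)$. We write $z=x_1+ix_2$ and identify a vector field with $u=u_1+iu_2$. **Products of fields are products of complex numbers.**

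Put $\partial=\frac12(\partial_1-i\partial_2)$, so that $2\partial u=\operatorname{div}u+i\operatorname{curl}u$. Write $f\simeq g$ if $f-g=\nabla P=\partial_1P+i\partial_2P$ for a smooth real function $P$. On the torus $P$ must be periodic, and on the plane it must be compactly supported.

Substituting $u_1=(u+\bar u)/2$ and $u_2=(u-\bar u)/(2i)$ gives

$$
\operatorname{div}(u\otimes u)=\partial_1(u_1u)+\partial_2(u_2u)=\partial(u^2)+\tfrac12\nabla|u|^2 .
\tag{2}
$$

If $\operatorname{div}u=0$, then $2\partial u=i(\partial_1u_2-\partial_2u_1)$, and hence

$$
\partial_1u=2\partial u+\nabla u_1,\qquad \partial_2u=2i\,\partial u+\nabla u_2 .
\tag{3}
$$

An *Euler–Reynolds pair* consists of smooth functions $u,R:\mathbb T^2\times[0,1]\to\mathbb C$ with

$$
\partial_tu+\partial(u^2)\simeq\partial R,\qquad \operatorname{div}u=0,\qquad\int_{\mathbb T^2}u\,dx=0 .
$$

The complex number $R$ encodes the usual trace-free symmetric stress.

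We write $\|\cdot\|_m$ for the spatial $L^m$ norm. For time-dependent functions, all norms include a supremum over time.

**Proposition 3.** *For every $\delta_0>0$ there is a constant $C$ with the following property. Let $0<\delta\le\delta_0$, let $\lambda\ge C$ be an integer, and let $(u,R)$ be an Euler–Reynolds pair with*

$$
\|R\|_1\le\delta,\qquad \|u\|_{H^1}+\|\nabla R\|_1\le\lambda .
\tag{4}
$$

*Then there is an Euler–Reynolds pair $(\tilde u,\tilde R)$, with $\tilde u=u$ at $t=0$ and $t=1$, such that*

$$
\|\tilde R\|_1\le C\lambda^{-1},\qquad \|\tilde u\|_{H^1}+\|\nabla\tilde R\|_1\le C\lambda^{22},
\tag{5}
$$

$$
\|\operatorname{curl}(\tilde u-u)\|_1\le C(\delta^{1/2}+\lambda^{-2}),\qquad \|\operatorname{curl}(\tilde u-u)\|_2\le C\lambda^{21}.
\tag{6}
$$

Constants implied by $\lesssim$ may depend on $\delta_0$ and on fixed cutoff functions. They do not otherwise depend on $\delta$, $\lambda$, $u$ or $R$.

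### Proof of Theorem 1 from Proposition 3

The symbol $\pi i(k_1-ik_2)$ of $\partial$ vanishes only at $k=0$. Since $v_1-v_0$ has mean zero, there is a smooth $f$ with $\partial f=v_1-v_0$. Thus

$$
u^{(0)}=(1-t)v_0+tv_1,\qquad R^{(0)}=f+(u^{(0)})^2
$$

is an Euler–Reynolds pair. Put $\delta_0=1+\|R^{(0)}\|_1$, and choose an integer $\lambda_0\ge C$ for which this pair satisfies (4) with $(\delta_0,\lambda_0)$. Define

$$
\lambda_{q+1}=\lambda_q^{23},\qquad \delta_{q+1}=C\lambda_q^{-1}\le\delta_0 .
$$

By (5), the proposition can be iterated. It gives pairs $(u^{(q)},R^{(q)})$ that satisfy (4) with $(\delta_q,\lambda_q)$ and have endpoint values $v_0,v_1$.

Let $d_q=u^{(q+1)}-u^{(q)}$. For $q\ge1$ we have $\delta_q=C\lambda_q^{-1/23}$, so (6) gives

$$
\|\operatorname{curl}d_q\|_1\lesssim\lambda_q^{-1/46},\qquad \|\operatorname{curl}d_q\|_2\lesssim\lambda_q^{21}.
$$

Put $s=2-\frac2p=\frac2{2001}$. By Hölder's inequality,

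$$
\|\operatorname{curl}d_q\|_p\le\|\operatorname{curl}d_q\|_1^{1-s}\,\|\operatorname{curl}d_q\|_2^{s}\lesssim\lambda_q^{(967s-1)/46}.
$$

This is summable because $967s<1$.

Since $d_q$ is divergence-free with mean zero, $d_q=(-\partial_2\psi,\partial_1\psi)$ for a periodic $\psi$ with mean zero. At each time, the Sobolev inequality gives

$$
\|d_q\|_2^2=-\int\psi\,\operatorname{curl}d_q\le\|\psi\|_{p/(p-1)}\|\operatorname{curl}d_q\|_p\lesssim\|d_q\|_2\,\|\operatorname{curl}d_q\|_p .
$$

Hence $\sum_q\|d_q\|_2<\infty$ as well. So $u^{(q)}$ converges to some $u$ in $C([0,1];L^2)$, and its curl converges in $C([0,1];L^p)$. The limit has the required endpoint values. By (2), and since $\|R^{(q)}\|_1\to0$, it satisfies (1). ∎

## 3. One pulse

It remains to prove Proposition 3. Fix $\delta\le\delta_0$ and a large integer $\lambda$, and set

$$
\ell=\lambda^{-3},\qquad r=\lambda^{-20},\qquad \sigma=\lambda^{-21},\qquad \tau=\lambda^{-22}.
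$$

These are the outer radius of a vortex, half the distance between the two vortices, the core radius, and the duration of a pulse.

### A radial vortex

Let $K(z)=i/\bar z=iz/|z|^2$ be the velocity of a point vortex. Fix a smooth, radial, radially nonincreasing function $\theta$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. Define

$$
U(z)=\chi(|z|)K(z),\qquad \chi(|z|)=\theta(z/\ell)-\theta(z/\sigma).
$$

Then $U$ is smooth, divergence-free and supported in $\sigma\le|z|\le2\ell$. It is a steady Euler flow, since

$$
(U\cdot\nabla)U=-\frac{\chi(|z|)^2\,z}{|z|^{4}}=\nabla\int_{|z|}^\infty\frac{\chi(\rho)^2}{\rho^{3}}\,d\rho .
$$

By (2), $\partial(U^2)\simeq0$.

We have $\operatorname{curl}U=\chi'(|z|)/|z|$ and $\int_0^\infty|\chi'|=2$. Also $|U|\le|z|^{-1}$ and $|\nabla U|\lesssim|z|^{-2}$. Integrating over the support, and using $\log\lambda\le\lambda$, gives

$$
\begin{gathered}
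\|\operatorname{curl}U\|_1=4\pi,\qquad \|U\|_1\lesssim\ell,\qquad \|U\|_{6/5}\lesssim\ell^{2/3}=\lambda^{-2},\\
\|U\|_2+\|\nabla U\|_1\lesssim\lambda,\qquad \|\nabla U\|_2\lesssim\sigma^{-1}=\lambda^{21}.
\end{gathered}
\tag{7}
$$

### A vortex pair

Put $U_\pm(z)=U(z\mp ir)$ and

$$
V=U_+-U_-,\qquad G=-2U_+U_--\frac Vr,\qquad g(z)=-2i\int_{-r}^rU(z+is)\,ds .
$$

Then

$$
\partial(V^2)-\frac1{2r}\partial_1V\simeq\partial G,\qquad V\simeq\partial g .
\tag{8}
$$

The first identity holds because $\partial(U_\pm^2)\simeq0$ and, by (3), $\partial_1V\simeq2\partial V$. The second follows from $V=-\int_{-r}^r\partial_2U(z+is)\,ds$ and (3).

Thus $G$ is the stress of the pair when it travels at speed $1/(2r)$. The next lemma says that $G$ is close to a fixed bump at scale $\ell$.

**Lemma 4.** *Let*

$$
\Phi=2K\,\partial_2\theta+2\theta(1-\theta)K^2,\qquad \Phi_\ell(z)=\ell^{-2}\Phi(z/\ell).
$$

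*The function $\Phi$ is smooth and supported in $1\le|z|\le2$. Moreover, $\int\Phi=2\pi$ and $\|G-\Phi_\ell\|_1\lesssim\lambda^{-1}$.*

*Proof.* Smoothness and the support are clear. In polar coordinates $z=\rho e^{i\gamma}$ we have $K=ie^{i\gamma}/\rho$. The second term of $\Phi$ has mean zero on every circle centred at $0$. Hence

$$
\int\Phi=2i\int_0^{2\pi}e^{i\gamma}\sin\gamma\,d\gamma\int_0^\infty\theta'(\rho)\,d\rho=2i\cdot i\pi\cdot(-1)=2\pi .
$$

We estimate $G-\Phi_\ell$ in three regions. In the first two, $\Phi_\ell=0$.

*The cores $|z\mp ir|\le2\sigma$.* In the upper core, $|U_+|\le|z-ir|^{-1}$ and $|U_-|\le r^{-1}\le|z-ir|^{-1}$. So $|G|\le4r^{-1}|z-ir|^{-1}$, and the integral of $|G|$ over this core is $\lesssim\sigma/r=\lambda^{-1}$. The lower core is the same.

*The rest of the disc $|z|\le\ell/2$.* Here $U_\pm=i/(\bar z\pm ir)$, so

$$
U_+-U_-=\frac{2r}{\bar z^2+r^2}=-2r\,U_+U_- .
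$$

Thus $G=0$ exactly.

*The exterior $|z|\ge\ell/2$.* For $|z|\ge\ell/4$ we have $U=\theta(z/\ell)K$, and $|\nabla^kU|\lesssim\ell^{-1-k}$ for $k\le2$. Taylor's formula therefore gives, for $|z|\ge\ell/2$,

$$
G=-2U^2+2\partial_2U+O(r\ell^{-3})=\Phi_\ell+O(r\ell^{-3}).
$$

The second equality uses $\partial_2K=K^2$. Both $G$ and $\Phi_\ell$ vanish for $|z|\ge3\ell$, so this region contributes $\lesssim r/\ell\le\lambda^{-1}$. ∎

### Switching the pair on and off

**Lemma 5.** *There are $w,S,E\in C_c^\infty(\mathbb C\times(0,\tau);\mathbb C)$, supported in $|z|\lesssim\lambda^{-2}$, such that*

$$
\partial_tw+\partial(w^2)\simeq\partial(S+E),\qquad \operatorname{div}w=0,\qquad \int w\,dx=0,
\tag{9}
$$

$$
\begin{gathered}
\|\operatorname{curl}w\|_1\lesssim\delta^{1/2},\qquad \|w\|_{6/5}\lesssim\lambda^{-2},\qquad \|w\|_{H^1}\lesssim\lambda^{21},\\
\|S\|_{H^2}\lesssim\lambda^9,\qquad \|E\|_1\lesssim\lambda^{-1},\qquad \|\nabla E\|_1\lesssim\lambda^{22}.
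\end{gathered}
\tag{10}
$$

*The mean stress $\Psi=\tau^{-1}\int_0^\tau S\,dt$ satisfies $\int\Psi=4\delta$ and $\|\Psi\|_1\lesssim\delta$.*

*Proof.* Fix a real $\alpha\in C_c^\infty(0,1)$ with $\int\alpha^2=2/\pi$. Define the amplitude and the position by

$$
A(t)=\delta^{1/2}\alpha(t/\tau),\qquad X(t)=\frac1{2r}\int_0^tA(s)\,ds\in\mathbb R .
$$

Then $|A|\lesssim\delta^{1/2}\lesssim1$, $|A'|\lesssim\tau^{-1}$ and $|X|\lesssim\tau/r=\lambda^{-2}$. Set

$$
w=AV,\qquad S=A^2\Phi_\ell,\qquad E=A'g+A^2(G-\Phi_\ell),
$$

with $V,\Phi_\ell,g,G$ evaluated at $z-X(t)$. These functions vanish for $|z-X(t)|\ge3\ell$. The field $w$ is divergence-free, and it has mean zero because $V$ is a difference of translates. By (8),

$$
\partial_tw+\partial(w^2)=A'V+A^2\Big(\partial(V^2)-\frac1{2r}\partial_1V\Big)\simeq\partial(A'g+A^2G).
$$

This proves (9).

The bounds on $w$ follow from (7). The statements about $S$ and $\Psi$ follow from $\|\Phi_\ell\|_{H^2}\lesssim\ell^{-3}$, $\|\Phi_\ell\|_1\lesssim1$ and $\int\Phi_\ell=2\pi$. Finally, by (7) and Lemma 4,

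$$
\|E\|_1\lesssim\frac r\tau\|U\|_1+\lambda^{-1}\lesssim\lambda^2\ell+\lambda^{-1}\lesssim\lambda^{-1},
$$

$$
\|\nabla E\|_1\lesssim\Big(\frac r\tau+\frac1r\Big)\|\nabla U\|_1+\|U\|_2\|\nabla U\|_2+\ell^{-1}\lesssim\lambda^{22}.\qquad∎
$$

### Rigid copies

For a point $y$ and a complex number $\xi$ with $|\xi|=1$, define

$$
w^{y,\xi}(z,t)=\xi\,w\big(\bar\xi(z-y),t\big),\qquad S^{y,\xi}(z,t)=\xi^2S\big(\bar\xi(z-y),t\big).
$$

Define $E^{y,\xi}$ and $\Psi^{y,\xi}$ in the same way as $S^{y,\xi}$. The copies still satisfy (9) and (10), because

$$
\partial\big[f(\bar\xi z)\big]=\bar\xi\,(\partial f)(\bar\xi z),\qquad \nabla\big[P(\bar\xi z)\big]=\xi\,(\nabla P)(\bar\xi z).
$$

For large $\lambda$ they are supported in $|z-y|<1/4$. We periodize them, together with the pressure in (9), and from now on regard them as functions on $\mathbb T^2$.

## 4. Proof of Proposition 3

The following lemma is a greedy form of Maurey's sampling argument; see [P, J].

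**Lemma 6.** *Let $F$ be a continuous map from a compact metric space $Y$ to a real Hilbert space, with $\|F\|\le B$ everywhere. For $1\le j\le n$, let $m_j=\int F\,d\mu_j$, where $\mu_j$ is a probability measure on $Y$. Then there are $\eta_1,\dots,\eta_n\in Y$ such that*

$$
\Big\|\sum_{j=1}^k\big(F(\eta_j)-m_j\big)\Big\|\le2B\sqrt k\qquad\text{for all }k\le n .
$$

*Proof.* Let $D_k$ denote the sum, with $D_0=0$. Given $D_{k-1}$, the function $\eta\mapsto\langle D_{k-1},F(\eta)-m_k\rangle$ has $\mu_k$-mean zero. Choose $\eta_k$ at which it is nonpositive. Then $\|D_k\|^2\le\|D_{k-1}\|^2+4B^2$. ∎

Let $(u,R)$ be an Euler–Reynolds pair satisfying (4).

### Step 1. The stress $-R$ is nearly an average of copies of $\Psi$

Let $b=(|R|^2+\delta^2)^{1/2}+c(t)$, with $c(t)$ chosen so that $\int_{\mathbb T^2}b=2\delta$. Since $\|R\|_1\le\delta$, we have $c(t)\ge0$. Therefore the smooth function

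$$
a(y,\xi,t)=b(y,t)-\operatorname{Re}\big(\bar\xi^{\,2}R(y,t)\big)
$$

is nonnegative. Let $d\xi$ be the uniform probability measure on the unit circle $S^1$. Since $\int\xi^2d\xi=\int\xi^4d\xi=0$, we have

$$
\iint a\,dy\,d\xi=2\delta,\qquad \int\xi^2a\,d\xi=-\tfrac12R .
\tag{11}
$$

Also $|\nabla_ya|\le2|\nabla R|$. Average the copies of $\Psi$ against the probability density $a/(2\delta)$:

$$
\begin{aligned}
M(z,t)&=\frac1{2\delta}\int_{S^1}\!\int_{\mathbb T^2}\Psi^{y,\xi}(z)\,a(y,\xi,t)\,dy\,d\xi\\
&=\frac1{2\delta}\int_{S^1}\!\int_{\mathbb C}\xi^2\,\Psi(h)\,a(z-\xi h,\xi,t)\,dh\,d\xi .
\end{aligned}
$$

Here $dy$ and $dh$ denote area measure. If $a(z-\xi h,\xi,t)$ is replaced by $a(z,\xi,t)$, the last expression becomes $-R(z,t)$, by (11) and $\int\Psi=4\delta$. Translation by $\xi h$ changes $a$ by at most $2|h|\,\|\nabla R\|_1$ in $L^1(\mathbb T^2)$. Hence

$$
\|R+M\|_1\le\frac{\|\nabla R\|_1}{\delta}\int|h|\,|\Psi(h)|\,dh\lesssim\lambda\cdot\lambda^{-2}=\lambda^{-1}.
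\tag{12}
$$

The function $M$ is smooth. As an average of copies of $\Psi$, it satisfies $\|M\|_{H^2}\lesssim\lambda^9$.

### Step 2. Replace the average by a sequence of pulses

Divide $[0,1]$ into the $n=\lambda^{22}$ intervals $I_j=[(j-1)\tau,j\tau]$. Apply Lemma 6 in $H^2(\mathbb T^2;\mathbb C)$, viewed as a real Hilbert space, with

$$
Y=\mathbb T^2\times S^1,\qquad F(y,\xi)=\Psi^{y,\xi},\qquad d\mu_j=\Big(\frac1{2\delta\tau}\int_{I_j}a\,dt\Big)dy\,d\xi .
$$

Then $B\lesssim\lambda^9$ and $m_j=\tau^{-1}\int_{I_j}M\,dt$. We obtain points $(y_j,\xi_j)$. Define

$$
w_*(z,t)=w^{y_j,\xi_j}\big(z,t-(j-1)\tau\big)\qquad\text{for }t\in I_j,
$$

and define $S_*$ and $E_*$ in the same way. Each pulse vanishes near the ends of its interval. So $w_*,S_*,E_*$ are smooth on $\mathbb T^2\times[0,1]$ and satisfy (9) and (10).

Consider the accumulated discrepancy

$$
Z(t)=\int_0^t(S_*-M)\,ds .
$$

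At the grid times, $Z(k\tau)=\tau\sum_{j\le k}(\Psi^{y_j,\xi_j}-m_j)$. Within one interval, $Z$ changes by $O(\tau\lambda^9)$ in $H^2$. By Lemma 6,

$$
\|Z\|_{H^2}\lesssim\tau\lambda^9(\sqrt n+1)\lesssim\lambda^{-22+9+11}=\lambda^{-2}.
\tag{13}
$$

### Step 3. The new pair

Let $\mathbb P$ be the $L^2$-orthogonal projection onto divergence-free fields. By Fourier series, it is a contraction on every $H^k$, and $\mathbb Pf\simeq f$ for smooth $f$. Define the corrector

$$
Q(t)=\mathbb P\,\partial\big(tZ(1)-Z(t)\big).
$$

It is smooth, divergence-free and mean-zero, and it vanishes at $t=0$ and $t=1$. By the definition of $Z$ and by (13),

$$
\partial_tQ\simeq\partial\big(Z(1)-S_*+M\big),\qquad \|Q\|_{H^1}\lesssim\lambda^{-2}.
\tag{14}
$$

Set $\tilde u=u+w_*+Q$, so that $\tilde u=u$ at $t=0$ and $t=1$. Add the equations for $u$, $w_*$ and $Q$. The stress $S_*$ cancels, and $(\tilde u,\tilde R)$ is an Euler–Reynolds pair with

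$$
\tilde R=(R+M)+E_*+Z(1)+2(u+Q)\,w_*+(2u+Q)\,Q .
$$

The bounds (6), and the bound $\|\tilde u\|_{H^1}\lesssim\lambda^{21}$, follow at once from (4), (10) and (14).

It remains to estimate $\tilde R$. The fields $u+Q$ and $2u+Q$ are $O(\lambda)$ in $H^1$, and hence in $L^6$. For products we use

$$
\|f_1f_2\|_1\le\|f_1\|_6\|f_2\|_{6/5},\qquad \|\nabla(f_1f_2)\|_1\lesssim\|f_1\|_{H^1}\|f_2\|_{H^1}.
$$

Together with (4), (10) and (12)–(14), this gives the following bounds, up to constants.

| Term | $L^1$ norm | $L^1$ norm of the gradient |
|---|---|---|
| $R+M$ | $\lambda^{-1}$ | $\lambda+\lambda^9$ |
| $E_*$ | $\lambda^{-1}$ | $\lambda^{22}$ |
| $Z(1)$ | $\lambda^{-2}$ | $\lambda^{-2}$ |
| $(u+Q)\,w_*$ | $\lambda\cdot\lambda^{-2}$ | $\lambda\cdot\lambda^{21}$ |
| $(2u+Q)\,Q$ | $\lambda\cdot\lambda^{-2}$ | $\lambda\cdot\lambda^{-2}$ |

Thus $\|\tilde R\|_1\lesssim\lambda^{-1}$ and $\|\nabla\tilde R\|_1\lesssim\lambda^{22}$, which gives (5). This completes the proof of Proposition 3, and with it the proof of Theorem 1. ∎

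## References

The references are for credit and context. The proofs above do not rely on them.

- **[BC]** E. Bruè, M. Colombo, *Nonuniqueness of solutions to the Euler equations with vorticity in a Lorentz space*, Comm. Math. Phys. 403 (2023), 1171–1192.
- **[BCK]** E. Bruè, M. Colombo, A. Kumar, *Flexibility of two-dimensional Euler flows with integrable vorticity*, arXiv:2408.07934. Numbering refers to the version of August 2024.
- **[BM]** M. Buck, S. Modena, *Non-uniqueness and energy dissipation for 2D Euler equations with vorticity in Hardy spaces*, J. Math. Fluid Mech. 26 (2024), article 26.
- **[BV]** T. Buckmaster, V. Vicol, *Nonuniqueness of weak solutions to the Navier–Stokes equation*, Ann. of Math. 189 (2019), 101–144.
- **[CL]** A. Cheskidov, X. Luo, *Sharp nonuniqueness for the Navier–Stokes equations*, Invent. Math. 229 (2022), 987–1054.
- **[Ch]** H. Choi, *Nonuniqueness of solutions to 2D incompressible Euler equations with unbounded vorticity*, arXiv:2610.37653.
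- **[Co]** M. P. Coiculescu, *Non-uniqueness of weak solutions to the unforced two-dimensional Euler equations with vorticity in $L^1\cap L^p$*, Parts I and II, arXiv:2610.30655 and arXiv:2611.10211.
- **[DS1]** C. De Lellis, L. Székelyhidi Jr., *The Euler equations as a differential inclusion*, Ann. of Math. 170 (2009), 1417–1436.
- **[DS2]** C. De Lellis, L. Székelyhidi Jr., *Dissipative continuous Euler flows*, Invent. Math. 193 (2013), 377–407.
- **[HQSZ]** T. Y. Hou, X. Qin, P. Song, W. Zhang, *Nonuniqueness of the 2D Euler evolutions with $L^1\cap L^p$ vorticity*, arXiv:2610.40553.
- **[J]** L. K. Jones, *A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training*, Ann. Statist. 20 (1992), 608–613.
- **[Li]** S. Li, *Global weak solutions to the two-dimensional Euler equations with initial vorticity of arbitrary sign*, arXiv:2611.39779.
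- **[NW]** Q.-H. Nguyen, Z. Wang, *Flexibility for the three-dimensional Navier–Stokes equations via moving Hill vortices*, arXiv:2608.20068.
- **[P]** G. Pisier, *Remarques sur un résultat non publié de B. Maurey*, Séminaire d'Analyse Fonctionnelle 1980–1981, École Polytechnique, exposé V.
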